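\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Na}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sat}{\operatorname{Sat}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Integral Lazard isomorphism]{A short proof of the integral Lazard isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huber, Kings and Naumann proved that Lazard's isomorphism between continuous
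group cohomology and Lie algebra cohomology holds integrally for saturated
equi-$p$-valued groups. We reprove their theorem by showing that one complex
computes both sides: after a change of basis, the Chevalley--Eilenberg complex
over the saturated group ring is defined over the Iwasawa algebra. The new
basis, naturality and the compatibility with cup-products all come from a
single contraction of square zero. No extension of scalars is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

With rational coefficients, the continuous cohomology of a sufficiently small
$p$-adic Lie group is the cohomology of its Lie algebra. This theorem of Lazard
\cite{L} was refined by Huber, Kings and Naumann, whose main result
\cite[Theorem 3.1.1]{HKN} allows integral coefficients if the group is
saturated and equi-$p$-valued. The refinement has since been used in chromatic
homotopy theory \cite{BSSW} and in work on the tame Fontaine--Mazur conjecture
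\cite{F}. The question of going beyond equi-$p$-valued groups is taken up in
\cite{GGG}.

The only proof known to us is the original one. It starts from two resolutions,
Lazard's quasi-minimal complex for the group and the Chevalley--Eilenberg
complex for the Lie algebra. Following Totaro \cite{To}, both are extended to a
ramified ring of scalars and then saturated. Lazard's isomorphism between the
saturations of the group ring and of the enveloping algebra makes them complexes
over the same ring, and an isomorphism between them is lifted from the
associated graded complexes. Finally this isomorphism, and the homotopies
needed for naturality, are shown to preserve certain unsaturated lattices.

In this note we use the Chevalley--Eilenberg complex alone, taken over the
saturated group ring $S$. We move its standard basis slightly, so that the
matrices of the differentials have entries in $\Z_p[[G]]$. The span of the new
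basis over $\Z_p[[G]]$ is then exact, by a geometric series. Hence the complex
of Lie algebra cochains \emph{is} a complex computing group cohomology, and
there is no comparison map to construct or to invert.

The quasi-minimal complex, Lazard's lifting theorems and his theory of
saturated enveloping algebras are not used. Neither are the ramified extension
and the saturation of modules. Apart from generalities on continuous cochains,
the one result that we take from \cite{L} is the expansion of elements of
$\Z_p[[G]]$ as power series (Proposition \ref{series}). We obtain all four
parts of \cite[Theorem 3.1.1]{HKN}, over $\Z_p$ and with a weaker hypothesis
for naturality and cup-products.

Several ideas are borrowed. Working over $S$ is Lazard's idea, and the insight
that generators of equal valuation lead to integrality is that of \cite{HKN}.
The induction in Proposition \ref{existence} is a relative of the
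Lazard--Serre method of lifting graded resolutions \cite[V 2.1.1]{L}, carried
out here inside a complex which is already contractible. Filtered contractions
occur throughout \cite[V]{L}, and ours is obtained by the simplest case of
homological perturbation \cite{Br}. For some almost commutative groups, Colmez
and Nizio\l\ \cite[\S 4]{CN} compare the two Koszul complexes by explicit
formulas.

The paper \cite{HKN} also contains an independent theorem on locally analytic
cohomology with rational coefficients. It has been reproved and generalized by
Lechner \cite{Le} and Tamme \cite{Ta}, and we do not treat it.

Section \ref{review} collects the definitions and the facts that we quote.
Section \ref{main} states the theorem, illustrates its hypotheses and gives
the proof.

\section{Review of valued groups and their group rings}\label{review}

Throughout, $p$ is a prime and $v$ is the valuation of $\Q_p$ with $v(p)=1$.
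Unadorned tensor products are over $\Z_p$.

\subsection{Equi-$p$-valued groups}

\begin{definition}\cite[III 2.1, V 2.2.1, V 2.2.7]{L}
A \emph{$p$-valuation} on a group $G$ is a map
$\omega:G\to(\frac{1}{p-1},\infty]$, infinite exactly at $1$, with
\begin{gather*}
\omega(gh^{-1})\ge\min\{\omega(g),\omega(h)\},\qquad
\omega([g,h])\ge\omega(g)+\omega(h),\\
\omega(g^p)=\omega(g)+1.
\end{gather*}
The group is \emph{saturated} if it is complete and each $g$ with
$\omega(g)>\frac{p}{p-1}$ is a $p$-th power. A complete $p$-valued group has
\emph{rank $d$} if it has an \emph{ordered basis} $g_1,\dots,g_d$. This means
that each element is uniquely a product $g_1^{\lambda_1}\cdots g_d^{\lambda_d}$
with $\lambda_i\in\Z_p$, and that the valuation of this product is
$\min_i(\omega(g_i)+v(\lambda_i))$. The group is \emph{equi-$p$-valued} if the
$g_i$ can be chosen with a common valuation $t=t_G$.
\end{definition}

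From now on all groups are non-trivial, saturated, equi-$p$-valued and of finite
rank, and such a basis is fixed. Since $t$ is the least value of $\omega$, no
$g_i$ is a $p$-th power. Therefore
\begin{equation}\label{range}
\frac{1}{p-1}<t\le 1+\frac{1}{p-1}.
\end{equation}
We give $G\times G$ the valuation $\min\{\omega(g),\omega(h)\}$. The $(g_i,1)$
followed by the $(1,g_i)$ form an ordered basis, with the same $t$.

A homomorphism of groups or modules with valuations is called \emph{filtered}
if it does not lower valuations.

\subsection{The saturated group ring}

Put $A=\Z_p[[G]]$ and $b_i=g_i-1$. For $\alpha\in\Na^d$ write
$b^\alpha=b_1^{\alpha_1}\cdots b_d^{\alpha_d}$ and $|\alpha|=\sum\alpha_i$.

\begin{proposition}\cite[III 2.3.3, V 2.2.1]{L}\label{series}
Each element of $A$ has a unique expansion $\sum c_\alpha b^\alpha$ with
$c_\alpha\in\Z_p$, and all such series occur. The valuation of $A$ induced by
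$\omega$ is given by
\begin{equation}\label{w}
w\Big(\sum c_\alpha b^\alpha\Big)=\min_\alpha\big(v(c_\alpha)+t|\alpha|\big).
\end{equation}
It defines the topology of $A$, and it satisfies $w(aa')\ge w(a)+w(a')$ and
$w(g-1)\ge\omega(g)$ for $a,a'\in A$ and $g\in G$.
\end{proposition}

Let $D$ be the completion of $A[1/p]$ for $w$. It consists of the series
$\sum c_\alpha b^\alpha$ with $c_\alpha\in\Q_p$ and
$v(c_\alpha)+t|\alpha|\to\infty$, and \eqref{w} remains valid. The augmentation
$\epsilon:D\to\Q_p$ takes a series to $c_0$. We need the subrings
\[
S=\{a\in D\mid w(a)\ge0\},\qquad R=\Z_p+\{a\in D\mid w(a)\ge t\}.
\]
We have $A\subset R\subset S$ and $D=S[1/p]$. By definition
\cite[I 2.2.11]{L}, $S$ is the saturation $\Sat\Z_p[[G]]$. If several groups
are present we write $A(G)$, $S(G)$ and so on.

Let $f:G\to H$ be filtered. Then $w(f(b_i))\ge\max\{t_G,t_H\}$, so that
\[
w(f(b^\alpha))\ge w(b^\alpha)+\max\{0,t_H-t_G\}\qquad(\alpha\ne0).
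\]
Hence $f$ extends to a filtered ring homomorphism $D(G)\to D(H)$, which maps
$S(G)$ to $S(H)$ and $R(G)$ to $R(H)$. In particular the diagonal of $G$ gives
the diagonal
\[
\Delta:S\longrightarrow S(G\times G)=\Sat(S\otimes S).
\]

\begin{definition}[{\cite[IV 1.3.1]{L}, \cite[\S 2.6]{HKN}}]
The \emph{integral Lazard Lie algebra} of $G$ is
\[
L=\LL^*(G)=\Big\{x\in S\ \Big|\ \Delta x=x\otimes1+1\otimes x,\
w(x)>\frac{1}{p-1}\Big\},
\]
with the commutator as bracket. It is functorial for filtered homomorphisms.
\end{definition}

\subsection{Coefficients and cohomology}\label{cohomology}

\begin{definition}
An \emph{admissible} $G$-module is a complete, linearly topologized
$\Z_p$-module $M$ with a continuous linear action of $G$, together with an
extension of its $A$-module structure \cite[II 2.2.6]{L} to an $S$-module
structure. Morphisms are the continuous $S$-linear maps.
\end{definition}

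These are the coefficients of \cite[\S 3.1]{HKN}. They are $L$-modules because
$L\subset S$. On a tensor product $M\hotimes M'$ the ring $S$ acts through its
diagonal, which takes values in $\Sat(S\otimes S)$. So, when a map out of
$M\hotimes M'$ is called $S$-linear, it is understood that $M\hotimes M'$ is an
admissible $(G\times G)$-module with
$(a\otimes a')(m\otimes m')=am\otimes a'm'$ for $a,a'\in S$. This is also how
the condition is used in \cite[\S 3.4]{HKN}.

Continuous homogeneous $n$-cochains of $G$ with values in $M$ are the same as
continuous $A$-linear maps $\Z_p[[G^{n+1}]]\to M$, see \cite[V 1.2.6]{L}. The
modules $\Z_p[[G^{n+1}]]$ form a projective resolution of $\Z_p$ in the
category of compact $A$-modules. Any resolution $P_\bullet$ of $\Z_p$ by finite
free $A$-modules is homotopy equivalent to it, which gives the usual rules:
\begin{itemize}
\item $H^*_c(G,M)=H^*\Hom_A(P_\bullet,M)$.
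\item Pull-back along $f:G\to H$ is induced by any $A(G)$-linear chain map
$P_\bullet(G)\to P_\bullet(H)$ lifting the identity of $\Z_p$.
\item The cross product is induced by the tensor product of cochains on the
resolution $P_\bullet\hotimes P_\bullet$ for $G\times G$. Its pull-back along
the diagonal is the cup-product.
\end{itemize}
The corresponding rules hold for $H^*(L,M)$ and the Chevalley--Eilenberg
resolution \cite[Chapters XI and XIII]{CE}.

\section{The Lazard isomorphism with integral coefficients}\label{main}

\subsection{Results}

\begin{theorem}\label{thm}
Let $G$ be a saturated equi-$p$-valued group of finite rank.
\begin{enumerate}
\item For admissible $G$-modules $M$ there is an isomorphism of graded
$\Z_p$-modules, natural in $M$,
\[
\phi_G:H^*_c(G,M)\xrightarrow{\ \sim\ }H^*(\LL^*(G),M).
\]
\item For a $\Q_p$-vector space $M$ it is the isomorphism of
\cite[V 2.4.9]{L}.
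\item Let $f:G\to H$ be a filtered homomorphism of such groups, with
$(p-2)t_G\ge1$ and $(p-2)t_H\ge1$. Then $\phi_G\circ f^*=f^*\circ\phi_H$ for
every admissible $H$-module.
\item Suppose $(p-2)t_G\ge1$. Let $M,M',M''$ be admissible and let
$\mu:M\hotimes M'\to M''$ be continuous and $S$-linear. Then the cup-products
defined by $\mu$ satisfy $\phi_G(x\cup x')=\phi_G(x)\cup\phi_G(x')$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 3.1.1]{HKN}. There the valuations take values in
$\frac1e\Z$, and both sides are tensored with the ring of integers $\Oh$ of a
totally ramified extension of $\Q_p$ of degree $e$. Part (3) is stated there
for $\gr H$ generated in degree $\frac1e$, that is, for $t_H=\frac1e$. Part (4)
is stated for $t_G=\frac1e$. In either case \eqref{range} forces $e\le p-2$, so
every group involved has $t\ge\frac1e\ge\frac1{p-2}$. Thus $\phi_G\otimes\Oh$
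has all the required properties.
\end{remark}

\subsection{Two examples of admissible modules}

\begin{example}
Suppose that $t$ is an integer. This covers uniform pro-$p$-groups, where
$t=1$ for odd $p$ and $t=2$ for $p=2$, see \cite[\S 3.3]{HKN}. Let $M$ be a
finite free $\Z_p$-module with a continuous action of $G$ which is trivial
modulo $p^t$. Then $cb^\alpha\in S$ acts by an endomorphism divisible by
$p^{v(c)+t|\alpha|}$, so $M$ is admissible. The tensor product of two such
modules is admissible for $G\times G$ for the same reason. All $G$-linear maps
between these modules are $S$-linear by continuity.
\end{example}

\begin{example}
Let $p\ge5$, $G=\Z_p$ and $t=\frac12$. The module $M=A/(b_1^2)$ is admissible,
since the coefficients $c_0,c_1$ of an element of $S$ are integral. For
$\Oh=\Z_p[\sqrt p]$, the element $b_1/\sqrt p$ of $\Sat\Oh[[G]]$ does not
preserve $M\otimes\Oh$. So admissibility need not survive an extension of
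scalars, which is a further reason to stay over $\Z_p$.
\end{example}

\subsection{The Chevalley--Eilenberg complex}

Put
\[
\delta=\min\{t,\ (p-1)t-1\}>0.
\]
Note that $\delta=t$ exactly if $(p-2)t\ge1$. For linear maps between
$\Z_p$-modules with valuations, write $T\approx T'$ if
\[
w(Tx-T'x)\ge w(x)+\delta\quad\text{for all }x.
\]
This equivalence relation is preserved by composition with filtered maps. If
$T\approx1$ on a complete module, then $T$ has the inverse
$\sum_{k\ge0}(1-T)^k\approx1$, and both maps preserve $w$.

Let $X_i=\log g_i=\sum_{k\ge1}(-1)^{k-1}b_i^k/k\in D$ and
$X^\alpha=X_1^{\alpha_1}\cdots X_d^{\alpha_d}$.

\begin{lemma}\label{log}
\begin{enumerate}
\item There is a $\Q_p$-linear automorphism $\tau\approx1$ of $D$ with
$\tau(X^\alpha)=b^\alpha$. In particular, the description of $D$ by series and
formula \eqref{w} hold with $X^\alpha$ in place of $b^\alpha$.
\item $X_1,\dots,X_d$ is a $\Z_p$-basis of $L$.
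\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $k\ge2$ we have $(k-1)t-v(k)\ge\delta$. This is clear if $v(k)=0$, and
otherwise it follows from $k-1\ge(p-1)v(k)$. Thus $w(X_i-b_i)\ge t+\delta$, and
so $w(X^\alpha-b^\alpha)\ge t|\alpha|+\delta$. The map
$\sum c_\alpha b^\alpha\mapsto\sum c_\alpha X^\alpha$ is therefore $\approx1$.
Let $\tau$ be its inverse.

(2) As $(g_i,1)$ and $(1,g_i)$ commute, $\Delta X_i=X_i\otimes1+1\otimes X_i$.
Hence
\[
\Delta\Big(\sum_\alpha c_\alpha X^\alpha\Big)=
\sum_{\beta,\gamma}\binom{\beta+\gamma}{\beta}c_{\beta+\gamma}\,
X^\beta\otimes X^\gamma.
\]
By (1) for $G\times G$ we may compare coefficients. We find that the solutions
of $\Delta x=x\otimes1+1\otimes x$ in $D$ are the sums $x=\sum c_iX_i$. By
\eqref{range}, such a sum has $w(x)>\frac1{p-1}$ exactly if all $c_i$ are in
$\Z_p$.
\end{proof}

By the Poincar\'e--Birkhoff--Witt theorem, the enveloping algebra of $L$ is
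thus the subring $U=\bigoplus_\alpha\Z_pX^\alpha$ of $S$. Consider the
Chevalley--Eilenberg complex and its extensions of scalars
\[
Y_n=U\otimes\Lambda^nL\ \subset\ K_n=S\otimes\Lambda^nL\ \subset\
V_n=D\otimes\Lambda^nL.
\]
Each has the basis $\xi_I=X_{i_1}\wedge\dots\wedge X_{i_n}$, where
$I=\{i_1<\dots<i_n\}$, and the differential is given by
\[
\partial\xi_I=\sum_k(-1)^{k-1}X_{i_k}\,\xi_{I\setminus\{i_k\}}
+\sum_{k<l}(-1)^{k+l}[X_{i_k},X_{i_l}]\wedge\xi_{I\setminus\{i_k,i_l\}}.
\]
We augment the complexes by $Y_{-1}=K_{-1}=\Z_p$ and $V_{-1}=\Q_p$, with
$\partial=\epsilon$ in degree $0$. The term of degree $-1$ is omitted when we
form $\Hom$ or tensor products. Put $w=v$ on $V_{-1}$, and
\[
w\Big(\sum a_I\xi_I\Big)=nt+\min_Iw(a_I)\quad\text{on }V_n\quad(n\ge0).
\]
Then $\partial$ is filtered, because $w([X_i,X_j])\ge2t$. Moreover
\begin{equation}\label{K}
K_n=\{x\in V_n\mid w(x)\ge nt\}\qquad(n\ge0).
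\end{equation}

\begin{lemma}\label{contraction}
There are filtered $\Q_p$-linear maps $s:V_n\to V_{n+1}$, $n\ge-1$, with
$s(Y_n)\subset Y_{n+1}$ and
\[
\partial s+s\partial=1,\qquad s^2=0,\qquad s\xi_I=0\ \text{ for all }I.
\]
\end{lemma}

\begin{proof}
The complex $Y_\bullet$ has a $\Z_p$-basis consisting of $1\in Y_{-1}$ and the
monomials $X^\alpha\xi_I$. Give them the weights $0$ and $|\alpha|+|I|$, where
$|I|$ is the number of elements of $I$. Up to terms of lower weight, $\partial$
is the Koszul differential $\partial_0$, which is obtained by treating the
$X_i$ as commuting variables and omitting the brackets.

Let $s_0$ send $1\in Y_{-1}$ to $\xi_\emptyset=1\in Y_0$, and $\xi_\emptyset$
to $0$. For any other monomial let $i$ be the least index with $\alpha_i>0$ or
$i\in I$, and put
\[
s_0(X^\alpha\xi_I)=
\begin{cases}
X^{\alpha-1_i}\,\xi_{\{i\}\cup I}&\text{if }i\notin I,\\
0&\text{if }i\in I,
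\end{cases}
\]
where $1_i$ is the $i$-th unit vector. This is the standard contraction of the
Koszul complex: $\partial_0s_0+s_0\partial_0=1$. It is filtered, $s_0^2=0$ and
$s_0\xi_I=0$.

Put $T=\partial s_0+s_0\partial$. Then $1-T$ is filtered and lowers the weight.
So $\sum_k(1-T)^k$ is a finite sum on each element of $Y_\bullet$, and it
defines a filtered inverse of $T$. Since $\partial^2=s_0^2=0$, the map $T$
commutes with $\partial$ and $s_0$. Hence $s=T^{-1}s_0$ satisfies the three
identities on $Y_\bullet$. It extends to $V_\bullet$ by continuity, as
$Y_\bullet[1/p]$ is dense by Lemma \ref{log}.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

\begin{definition}
Given elements $e_I\in V_{|I|}$, put $P_n=\sum_{|I|=n}Ae_I$ and $P_{-1}=\Z_p$.
The family $(e_I)$ is \emph{adapted} if $e_\emptyset=1$ and, for all $I$,
\[
w(e_I-\xi_I)\ge|I|\,t+\delta\qquad\text{and}\qquad\partial e_I\in P_{|I|-1}.
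\]
\end{definition}

For instance, if $G$ is abelian one can take
$e_I=\prod_{i\in I}(b_i/X_i)\cdot\xi_I$. Then $P_\bullet$ is the Koszul complex
of $b_1,\dots,b_d$ over $A$.

\begin{lemma}\label{exact}
Let $n\ge0$ and let $(e_I)_{|I|\le n}$ be adapted. Then every cycle
$z\in P_{n-1}$ is the boundary of some $u\in P_n$ with $w(u)\ge w(z)$.
\end{lemma}

\begin{proof}
For $0\le k\le n$ define $\tau_k:V_k\to V_k$ by
$\tau_k(\sum a_I\xi_I)=\sum\tau(a_I)e_I$, and let $\tau_{-1}=1$. Then
$\tau_k\approx1$. Since $\tau$ maps the closure of $U$ onto $A$, the isometry
$\tau_k$ maps the closure of $Y_k$ onto $P_k$. It follows that $P_k$ is
complete, and that
\[
s'=\tau_n\,s\,\tau_{n-1}^{-1}\approx s
\]
maps $P_{n-1}$ to $P_n$. So $\partial s'$ is an endomorphism of the complete
module $Z$ of cycles in $P_{n-1}$. On $Z$ we have
$\partial s'\approx\partial s=1$. Take $u=s'(\partial s')^{-1}z$.
\end{proof}

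\begin{proposition}\label{existence}
Adapted families exist. Every adapted family is an $S$-basis of $K_\bullet$,
and its span $P_\bullet$ is a finite free resolution of $\Z_p$ over $A$.
\end{proposition}

\begin{proof}
Start with $e_\emptyset=1$, and suppose that the $e_I$ with $|I|\le n$ have
been found. Let $|J|=n+1$ and $\nu=(n+1)t+\delta$. With $\tau_n$ as in the
previous proof, the element $y=\tau_n(\partial\xi_J)$ lies in $P_n$, and
$w(y-\partial\xi_J)\ge\nu$. Therefore $\partial y=\partial(y-\partial\xi_J)$ is
a cycle in $P_{n-1}$ of valuation at least $\nu$. Lemma \ref{exact} gives
$u\in P_n$ with $\partial u=\partial y$ and $w(u)\ge\nu$. Put
\[
e_J=s(y-u).
\]
As $y-u$ is a cycle, $\partial e_J=y-u\in P_n$. As $s\partial\xi_J=\xi_J$, the
difference $e_J-\xi_J=s(y-\partial\xi_J-u)$ has valuation at least $\nu$. This
proves existence.

For any adapted family, the matrix expressing the $e_I$ of degree $n$ in terms
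of the $\xi_I$ is $1+N$, where the entries of $N$ have valuation at least
$\delta$. It is invertible over $S$ by the geometric series. So the $e_I$ are
an $S$-basis of $K_n$, and in particular an $A$-basis of $P_n$. Exactness is
Lemma \ref{exact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}, (1) and (2)]
Fix an adapted family. We have
$S\otimes_AP_\bullet=K_\bullet=S\otimes_UY_\bullet$. Hence the restriction maps
\[
\Hom_A(P_\bullet,M)\longleftarrow\Hom_S(K_\bullet,M)
\longrightarrow\Hom_U(Y_\bullet,M)
\]
are isomorphisms of complexes, natural in $M$. The left one computes
$H^*_c(G,M)$ and the right one $H^*(L,M)$. This proves (1), with
\begin{equation}\label{phi}
\phi_G[c|_P]=[c|_Y]\qquad\text{for cocycles }c\in\Hom_S(K_\bullet,M).
\end{equation}

For (2) we recall the form of Lazard's definition (\cite[V 2.4.9]{L}, reviewed
in \cite[\S 4]{HK}). It uses a resolution $E_\bullet$ of $\Z_p$ by
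$S$-modules, the saturated standard complex, into which the standard complexes
of $A$ and of $U$ both map. The isomorphism matches the two pull-backs of each
continuous $S$-linear cocycle $c$ on $E_\bullet$. After composing with
comparison maps, these pull-backs are represented by $c\circ j$ and
$c\circ j'$, where $j:P_\bullet\to E_\bullet$ is $A$-linear,
$j':Y_\bullet\to E_\bullet$ is $U$-linear, and both lift the identity of
$\Z_p$.

As $V_\bullet$ is free over $D$ and $E_\bullet[1/p]$ is a resolution of $\Q_p$,
there is a $D$-linear chain map $\rho:V_\bullet\to E_\bullet[1/p]$ lifting the
identity. As $P_\bullet$ and $Y_\bullet$ are free, $\rho|_P$ and $\rho|_Y$ are
homotopic to $j$ and $j'$ as maps to $E_\bullet[1/p]$. If $M$ is a
$\Q_p$-vector space, then $c$ extends to $E_\bullet[1/p]$. Now \eqref{phi},
applied to $c\circ\rho$, gives $\phi_G[c\circ j]=[c\circ j']$.
\end{proof}

For (3) and (4) we need homotopies with values in $K_\bullet$. This complex is
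not exact, and $s$ does not preserve it. The identities $s^2=0$ and $s\xi_I=0$
make up for this.

\begin{lemma}\label{homotopy}
Let $B\to R$ be a ring homomorphism and $Q_\bullet$ a complex of free
$B$-modules in degrees $\ge0$. Let $\psi:Q_\bullet\to K_\bullet$ be a
$B$-linear chain map with $\epsilon\psi=0$ and
$\psi(Q_n)\subset R\otimes\Lambda^nL$ for all $n$. Then $\psi$ is $B$-linearly
homotopic to zero as a map to $K_\bullet$.
\end{lemma}

\begin{proof}
Define $B$-linear maps $h:Q_n\to V_{n+1}$ inductively on basis elements $q$ by
\[
hq=s(\psi q-h\partial q),
\]
starting from $h=0$ in degree $-1$. By induction $\psi q-h\partial q$ is a
cycle, so $\partial h+h\partial=\psi$.

We show by induction that $hq\in K_{n+1}$. The element $\psi q-h\partial q$ is
a sum of terms $rx$, where $r\in R$ and $x$ is either some $\xi_I$ or $hq'$ for
a basis element $q'$ of $Q_{n-1}$. In both cases $x\in K_n$ and $sx=0$. Write
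$r=\lambda+a$ with $\lambda\in\Z_p$ and $w(a)\ge t$. Then $s(rx)=s(ax)$ has
valuation at least $t+nt$, so it lies in $K_{n+1}$ by \eqref{K}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}, (3) and (4)]
Each group now has $\delta=t$, so that every adapted family satisfies
\begin{equation}\label{PR}
P_n\subset R\otimes\Lambda^nL.
\end{equation}

(3) Let $f_*:K_\bullet(G)\to K_\bullet(H)$ be the chain map induced by $f$ on
$S$ and on $L$. Its restriction to $Y_\bullet(G)$ induces $f^*$ on Lie algebra
cohomology. Let $F:P_\bullet(G)\to P_\bullet(H)$ be an $A(G)$-linear chain map
lifting the identity of $\Z_p$. It induces $f^*$ on group cohomology. By
\eqref{PR} and the inclusion $f(R(G))\subset R(H)$, both $F$ and $f_*|_{P(G)}$
take values in $R(H)\otimes\Lambda^\bullet L(H)$. Lemma \ref{homotopy} for $H$,
applied to their difference with $B=A(G)$, shows that they are homotopic as
maps to $K_\bullet(H)$. For an $S(H)$-linear cocycle $c$ on $K_\bullet(H)$ we
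conclude that
\[
\phi_Gf^*[c|_{P(H)}]=\phi_G[cF]=\phi_G[cf_*|_{P(G)}]=[cf_*|_{Y(G)}]
=f^*\phi_H[c|_{P(H)}].
\]
The adapted families were arbitrary here. Taking for $f$ the identity, we see
that $\phi_G$ is independent of all choices if $(p-2)t\ge1$.

(4) Consider the chain map $K_\bullet\otimes K_\bullet\to K_\bullet(G\times G)$
given by
\[
(a\xi)\times(a'\xi')=(a\otimes a')\,\xi\wedge\xi',
\]
where $\xi$ and $\xi'$ are taken in the exterior algebras of the first and the
second summand of $L\oplus L$. It satisfies $w(x\times x')\ge w(x)+w(x')$, and
the $\xi_I\times\xi_J$ are the standard basis. Hence the $e_I\times e_J$ are an
adapted family for $G\times G$. Their span is $P_\bullet\hotimes P_\bullet$.

Let $c$ and $c'$ be $S$-linear cocycles on $K_\bullet$ with values in $M$ and
$M'$. Their tensor product extends uniquely to an $S(G\times G)$-linear cocycle
on $K_\bullet(G\times G)$ with values in $M\hotimes M'$. Its restrictions to
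$P_\bullet\hotimes P_\bullet$ and to $Y_\bullet\otimes Y_\bullet$ represent the
cross products in group cohomology and in Lie algebra cohomology. So
\eqref{phi} gives
\[
\phi_{G\times G}(x\times x')=\phi_G(x)\times\phi_G(x')
\]
for all classes $x,x'$. Now pull back along the diagonal $G\to G\times G$,
using (3), and apply $\mu$, using naturality in the module.
\end{proof}

\end{document}
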